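# Complementarity and Convergence in Dynamic Settings: A Turnpike Theorem without Concavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** With one state variable, complementarity between current and future states makes every optimal path converge, whether or not the payoff is concave. With several state variables, optimal paths can cycle. We show that patience restores convergence in every dimension. Suppose the payoff is smooth and supermodular, choices are interior, and complementarities connect all sectors and dates. Then, above an explicit discount factor, every optimal path converges to a root of the locator function, the steady states are totally ordered, and all optimal paths approach one increasing curve at a geometric rate. Connectedness cannot be dropped. When choices are unconstrained and every current state complements every future state, we find the exact threshold for convergence. It is $(\kappa-1)/(\kappa+1)$, where $\kappa^2$ is a cross ratio of the payoff's mixed differences, regardless of the dimension and of the size of the non-convexities. We apply the results to learning by doing with spillovers across sectors.

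## 1 Introduction

Models with increasing returns, habits or learning are rarely concave, and they often have several steady states. The first question about such a model is whether an optimal path settles down at all. With a single state variable, complementarity between the current and the future state gives the answer: optimal paths are monotone, so they converge (Dechert and Nishimura, 1983). Huang, Pouzo and Rodríguez-Clare (2025), henceforth HPR, build on this fact and read long-run outcomes off the roots of a *locator function* computed from primitives. They name the restriction to one state variable as the main limitation of their method. With several states, optimal paths might cycle or behave in more complicated ways, and the roots would then miss the long run. Earlier work is pessimistic on this point. The working paper version of Boldrin and Montrucchio (1995) states that in the multidimensional case "supermodularity has no relevant implications for the asymptotic behavior of optimal paths." We show that complementarity does imply convergence in every dimension once the planner is patient enough, and we determine how much patience is needed.

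The analysis rests on the *ordering gap* of the value function $V$,
$$G(a,b)=V(a\vee b)+V(a\wedge b)-V(a)-V(b).$$
This is the gain from reshuffling the stocks of two economies so that one is ahead in every sector. Under complementarity, two optimal paths that stay unordered forgo a gain in every period, and the gap is at least the present value of these gains. On the other hand, the gap is small at states that were chosen optimally, since otherwise one of the planners would have chosen differently a period earlier. For a patient planner, the two bounds force the gap to vanish geometrically. Comparing a path with its own future then yields convergence.

Our main theorem applies this argument to smooth problems with interior choices whose complementarities, however sparse, form a connected network. Above an explicit discount factor, every optimal path converges and the steady states are totally ordered. Moreover, the whole state vector becomes a monotone function of one scalar index, up to a geometrically small error. Multiple steady states survive. History may therefore determine how far an economy climbs, but all economies climb the same ladder. For each disconnected network, there is a payoff for which this conclusion fails at every discount factor.

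Our second theorem gives the exact threshold when choices are unconstrained and every current state complements every future state. Convergence and ordering hold whenever
$$\delta>\tau=\frac{\kappa-1}{\kappa+1},$$
and both can fail for every $\delta\le\tau$. If the intertemporal cross-partials lie in $[m,M]$, then $\kappa\le M/m$. No other feature of the payoff enters, and the theorem covers corner solutions and discrete states. With one state variable $\tau=0$, which explains why discounting plays no role in that case.

We also describe basins of attraction, give an equal-area test for genuine steady states, and allow for shocks. In an application to learning by doing with $\delta=0.95$, spillovers of 2.6 percent of own-sector learning rule out optimal cycles and make all long-run industrial structures nested, for any number of sectors.

Section 2 describes the environment. Section 3 proves the main theorem, and Section 4 derives the exact threshold and other refinements. Section 5 contains the application, Section 6 discusses related work, and Section 7 concludes.

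## 2 Environment

The state space is $\mathbb S=\prod_{i=1}^n\mathbb S_i$, where each $\mathbb S_i\subset\mathbb R$ is compact. We call the coordinates *sectors*. Given $s_0$ and $\delta\in(0,1)$, a planner maximizes $\sum_{t\ge0}\delta^t\pi(s_t,s_{t+1})$ subject to $s_{t+1}\in\Upsilon(s_t)\subseteq\mathbb S$. The value function and the optimal correspondence satisfy
$$V(s)=\max_{s'\in\Upsilon(s)}\{\pi(s,s')+\delta V(s')\},\qquad \Gamma(s)=\arg\max_{s'\in\Upsilon(s)}\{\pi(s,s')+\delta V(s')\}.$$

Vectors are ordered coordinatewise, with maximum $\vee$ and minimum $\wedge$. We write $a\ll b$ if $a_i<b_i$ for all $i$, and $a^\pm=(\pm a)\vee0$. The sup norm is $\|\cdot\|$, the sum norm is $\|\cdot\|_1$, and $\mathbf 1$ is the vector of ones. For any function $f$, let
$$G[f](a,b)=f(a\vee b)+f(a\wedge b)-f(a)-f(b).$$
The function $f$ is *supermodular* if $G[f]\ge0$. For a $C^2$ function on a box, this means that all cross-partials are non-negative.

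**Assumption 1.** *(i) $\pi$ is continuous and supermodular on $\mathbb S^2$. (ii) $\Upsilon$ is continuous, with non-empty compact values, and its graph is closed under $\vee$ and $\wedge$.*

This assumption is maintained throughout. By standard dynamic programming (Stokey, Lucas and Prescott, 1989, Chapter 4), $V$ is continuous, $\Gamma$ has non-empty values and a closed graph, and a path is optimal if and only if $s_{t+1}\in\Gamma(s_t)$ for all $t$. We require neither concavity nor that $\pi$ increase with $s$.

The next assumption says that complementarities tie the economy together. Fix $m>0$. Two of the $2n$ arguments of $\pi$ are *linked* if their cross-partial is at least $m$ on $\mathbb S^2$. A *site* is a sector–date pair $(i,t)$ with $t\in\mathbb Z$. Two sites are *neighbors* if they enter some term $\pi(s_t,s_{t+1})$ as linked arguments. This defines an undirected graph on the sites, which we call the *network*.

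**Assumption 2.** *(i) $\mathbb S=[\underline s,\bar s]$ with $\underline s\ll\bar s$, and $\pi$ is $C^2$, with second partial derivatives at most $K$ in absolute value. (ii) For some $m>0$, the network is connected.*

Let $d=\|\bar s-\underline s\|$, and let $D$ be the largest network distance between two sites with dates in $\{0,1\}$. Part (ii) holds, for instance, if each $s_i$ is linked to $s_i'$ and any two sectors are joined by a chain of links. The direction of the links is irrelevant.

**Assumption 3.** *There is $r>0$ with the following property. If $s'\in\Gamma(s)$, $a\in\mathbb S$, $a'\in\mathbb R^n$ and $\|(a,a')-(s,s')\|\le r$, then $a'\in\Upsilon(a)$.*

This interiority condition implies $r\le d$. Corollary 3.1 derives it from primitives, and Theorem 2 dispenses with it.

**Example (bistable sectors).** Let $\mathbb S=[-2,2]^n$ and $\Upsilon\equiv\mathbb S$. Write $z=(s,s')$, and fix any set $\mathcal E$ of pairs of coordinates of $z$. Let
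$$\pi(z)=-\tfrac12\sum_{\{k,l\}\in\mathcal E}(z_k-z_l)^2-\sum_i\big((s_i')^2-1\big)^2 .$$
Each sector has two ideal levels, and discrepancies between linked variables are costly. The payoff is supermodular but not concave. With $m=1$, its links are exactly the pairs in $\mathcal E$.

## 3 Analytical Results

Section 3.1 bounds the ordering gap from both sides. Section 3.2 uses these bounds to characterize the long run.

### 3.1 Properties of the Value Function

Let $x=(x_t)$ and $y=(y_t)$ be two optimal paths, with arbitrary initial states. Define
$$\xi_t=x_t-y_t,\qquad h_t=\max\{\|\xi_t\|,\|\xi_{t+1}\|\},$$
$$G_t=G[V](x_t,y_t),\qquad g_t=G[\pi]\big((x_t,x_{t+1}),(y_t,y_{t+1})\big).$$
For a site $\alpha=(i,t)$, we write $\xi_\alpha$ or $\xi_{i,t}$ for coordinate $i$ of $\xi_t$.

**Lemma 3.1.** *$V$ is supermodular, and $G_t\ge g_t+\delta G_{t+1}$.*

*Proof.* See Appendix A.1. ∎

The first statement is well known (Amir, 1996; Topkis, 1998). The second says that $\delta^tG_t$ is non-increasing, which by itself allows the gap to grow. The next lemma limits the gap at states that were chosen optimally. It holds even though $V$ may have kinks.

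**Lemma 3.2.** *Under Assumptions 2 and 3, if $\delta\ge1/2$, then $G_{t+1}\le4n^2K(d/r)\,h_t^2$.*

*Proof.* See Appendix A.1. ∎

In a sparse network, $g_t$ can vanish while the paths are unordered, because the sectors where $x$ leads need not be neighbors of those where $y$ leads. We therefore need a stronger lower bound. Define
$$c=\min\Big\{\frac m{16K},\frac r{2d}\Big\},\qquad \rho_k=G_{k-1}-\delta^2G_{k+1}\ge0 .$$

**Lemma 3.3.** *Let Assumptions 2 and 3 hold, with $\delta\ge1/2$. Let $\alpha$ and $\beta$ be neighbors, where $\beta$ has date $k\ge1$. If $\xi_\alpha\ge h>0$ and $\xi_\beta\le ch$, then $\rho_k\ge mch^2/4$.*

*Proof.* See Appendix A.1. ∎

Thus a lead at one site either spreads to its neighbors or uses up part of the gap.

### 3.2 Analytical Results for Optimal Paths

**Steady states and the locator function.** A *steady state* is a point $e$ with $e\in\Gamma(e)$. When $\pi$ is differentiable, the locator function of HPR becomes the vector field
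$$\mathcal L(s,\delta)=\pi_2(s,s)+\delta\pi_1(s,s),$$
where $\pi_1$ and $\pi_2$ are the gradients in the current and the future state. The Euler equation shows that interior steady states are roots of $\mathcal L$. The issue is whether they exhaust the long run.

**Main result.** Let
$$\bar\delta=\Big(1+\frac{c^{2D+2}}{n^2}\Big)^{-1/(2D+3)}<1 .$$

**Theorem 1.** *Suppose Assumptions 1–3 hold and $\delta>\bar\delta$. Then:*

1. *Every optimal path converges to a steady state, and every steady state is a root of $\mathcal L(\cdot,\delta)$.*
2. *Any two distinct steady states satisfy $e\ll e'$ or $e'\ll e$.*
3. *There are a constant $A$ and a non-decreasing map $\sigma:\mathbb R\to\mathbb S$ such that every optimal path satisfies*
$$\|s_t-\sigma(\mathbf 1\cdot s_t)\|\le A\,(\bar\delta/\delta)^{t/2}\quad\text{for all }t.$$

The theorem covers every initial state and every selection from $\Gamma$. It needs no genericity or regularity condition, and it allows a continuum of steady states. Part 3 says that the composition of the economy is soon determined by its size, however slowly the size itself converges.

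The threshold depends only on $n$, $D$, $m/K$ and $r/d$. For unconstrained problems, the hypotheses can be checked entirely from primitives.

**Corollary 3.1.** *Suppose $\Upsilon\equiv\mathbb S$ and Assumptions 1 and 2 hold. If $\mathcal L(\underline s,\delta)\ge\lambda\mathbf 1$ and $\mathcal L(\bar s,\delta)\le-\lambda\mathbf 1$ for some $\lambda>0$, then Assumption 3 holds with $r=\lambda/(2K)$. In particular, if $\mathcal L(\underline s,1)\gg0\gg\mathcal L(\bar s,1)$, then Theorem 1 applies for all $\delta$ close enough to one.*

*Proof.* See Appendix A.2. ∎

**Application to the bistable example.** Here $\mathcal L(\underline s,\delta)=24\cdot\mathbf 1=-\mathcal L(\bar s,\delta)$, so a single $r$ works for all $\delta$. If the network is connected, Theorem 1 applies to a patient planner. Both $\mathbf 1$ and $-\mathbf 1$ remain steady states, since they attain the largest possible payoff. The same example shows that Assumption 2(ii) is the right condition on the links.

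**Proposition 3.1.** *If the network in the example is disconnected, then for every $\delta\in(0,1)$ either some optimal path fails to converge or two steady states are unordered.*

*Proof.* See Appendix A.2. ∎

**Proof of Theorem 1.** Two lemmas convert approximate ordering into the conclusions of the theorem.

**Lemma 3.4.** *Suppose there are $A<\infty$ and $\theta\in(0,1)$ such that every pair of optimal paths satisfies*
$$\xi_{j,t}\,\xi_{i,t+1}\ge-A\theta^t\quad\text{for all }i,j,t.\tag{1}$$
*Then every optimal path converges to a steady state, and any two steady states are ordered.*

**Lemma 3.5.** *Suppose $\mathbb S$ is a box and every pair of optimal paths satisfies $\min\{\|\xi_t^+\|_1,\|\xi_t^-\|_1\}\le\epsilon_t$ for all $t$. Then there is a non-decreasing $\sigma:\mathbb R\to\mathbb S$ with $\|s_t-\sigma(\mathbf 1\cdot s_t)\|\le\epsilon_t$ along every optimal path.*

*Proofs.* See Appendix A.2. ∎

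Put $T=2D+3$, $\gamma=c^{2D+2}/n^2$ and $\theta=\bar\delta/\delta$. Then $\delta^T(1+\gamma)=\theta^{-T}>1$, and in particular $\delta^T\ge1/2$. Say that two optimal paths are *aligned at $t$* if the $2n$ coordinates of $(\xi_t,\xi_{t+1})$ are all strictly positive or all strictly negative.

*Step 1: misalignment uses up the gap.* Let $t\ge D+1$, and suppose the paths are not aligned at $t$. We claim that
$$\rho_k\ge\tfrac14mc^{2D}h_t^2\quad\text{for some }k\in[t-D,\,t+D+1].\tag{2}$$
This is trivial if $h_t=0$. Otherwise, after exchanging $x$ and $y$ if necessary, some site $\alpha_0$ dated $t$ or $t+1$ has $\xi_{\alpha_0}=h_t$. Some other site with one of these dates has $\xi\le0$. Join the two by a chain of neighbors $\alpha_0,\dots,\alpha_L$ with $L\le D$. All dates along the chain lie in $[t-D,t+D+1]$.

Let $l\ge1$ be the first index with $\xi_{\alpha_l}\le c^lh_t$. Then $\xi_{\alpha_{l-1}}\ge c^{l-1}h_t$. Lemma 3.3 with $h=c^{l-1}h_t$ gives (2).

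*Step 2: the gap vanishes geometrically.* Fix $t_0\ge0$ and let $t=t_0+D+1$. We claim that $G_{t_0+T}\le\theta^TG_{t_0}$. By Lemma 3.1,
$$G_{t+1}\ge\delta^{D+1}G_{t_0+T}\ge\tfrac12G_{t_0+T},$$
so the claim is trivial if $G_{t+1}=0$.

If $G_{t+1}>0$, then $x_{t+1}$ and $y_{t+1}$ are unordered, so the paths are not aligned at $t$. Inequality (2), Lemma 3.2 and the definition of $c$ give
$$\rho_k\ge\frac m{16K}\cdot\frac rd\cdot\frac{c^{2D}}{n^2}\,G_{t+1}\ge2\gamma G_{t+1}\ge\gamma G_{t_0+T}$$
for some $k$ with $t_0+1\le k\le t_0+T-1$. Since $\delta^jG_j$ is non-increasing in $j$,
$$G_{t_0}-\delta^TG_{t_0+T}\ge\delta^{k-1-t_0}\rho_k\ge\delta^T\gamma\,G_{t_0+T}.$$
This proves the claim. As $V$ is bounded, $G_t\le A_1\theta^t$ for all $t$, with $A_1$ independent of the two paths.

*Step 3: conclusion.* Combine Step 2 with (2) and $\rho_k\le G_{k-1}$. There is a constant $A_2$, independent of the paths, such that at every date
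$$\text{the paths are aligned at }t,\quad\text{or}\quad h_t^2\le A_2\theta^t.\tag{3}$$
The dates $t\le D$ are covered by enlarging $A_2$.

Now (3) implies (1), so Lemma 3.4 gives convergence. By Assumption 3, a constant optimal path can be varied in every direction at a single date, so steady states are roots of $\mathcal L$. Applying (3) to two constant paths gives part 2. Finally, (3) allows us to use Lemma 3.5 with $\epsilon_t=n\sqrt{A_2}\,\theta^{t/2}$, which gives part 3. ∎

## 4 Refinements and Implications of Theorem 1

The threshold in Theorem 1 is explicit but very conservative. We first obtain the exact threshold for fully connected economies. We then turn to basins of attraction, spurious roots and shocks.

### 4.1 Every current state complements every future state

In this subsection we drop Assumptions 2 and 3, so the sets $\mathbb S_i$ may be finite and choices may be at corners. For $s\le\hat s$ and $s'\le\hat s'$, define the mixed difference
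$$\Delta(s,\hat s;s',\hat s')=\pi(\hat s,\hat s')-\pi(\hat s,s')-\pi(s,\hat s')+\pi(s,s').$$

**Assumption 4.** *$\Upsilon\equiv\mathbb S$, and there is $m>0$ such that $\Delta(s,\hat s;s',\hat s')\ge m\|\hat s-s\|_1\|\hat s'-s'\|_1$ whenever $s\le\hat s$ and $s'\le\hat s'$.*

Consider two transitions $(a,a')$ and $(b,b')$. Let $\ell=a\wedge b$, $\ell'=a'\wedge b'$ and $w'=a'\vee b'$, and set
$$p=\Delta(\ell,a;\ell',a'),\quad q=\Delta(\ell,b;\ell',b'),\quad u=\Delta(\ell,b;b',w'),\quad v=\Delta(\ell,a;a',w').$$
The terms $p$ and $q$ measure how much each economy's current leads support its own future leads. The terms $u$ and $v$ measure how much they would support the other economy's. Let $\kappa\ge1$ be the smallest number such that
$$pq\le\kappa^2uv\quad\text{for all }a,b,a',b'\in\mathbb S.$$
We assume $\kappa$ is finite and put $\tau=(\kappa-1)/(\kappa+1)$.

Three properties are immediate.

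- Adding functions of $s$ alone or of $s'$ alone to $\pi$ leaves $\kappa$ unchanged.
- If $\pi$ is $C^2$ on a box and $m\le\partial^2\pi/\partial s_j\partial s_i'\le M$ for all $i,j$, then Assumption 4's inequality holds and $\tau\le(M-m)/(M+m)$.
- If $n=1$, then $pq=0$ always, so $\tau=0$.

**Theorem 2.** *Suppose Assumptions 1 and 4 hold.*

1. *Along any two optimal paths, $G_t\le(\tau/\delta)^tG_0$. If $\delta>\tau$, then every optimal path converges to a steady state, and the steady states are totally ordered.*
2. *The threshold is sharp. For every $n\ge2$ and $\tau\in(0,1)$, there is a bilinear payoff on $[-1,1]^n$ with coefficient $\tau$ that has an optimal two-cycle for every $\delta\le\tau$. For $\delta<\tau$, the cycle attracts all optimal paths from a relatively open set of initial states. Another bilinear payoff with coefficient $\tau$ has two unordered steady states for every $\delta\le\tau$.*

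The first part follows from a contraction inequality for the Bellman operator.

**Lemma 4.1.** *Let Assumptions 1 and 4 hold, let $W$ be continuous and supermodular, and let $U(s)=\max_{s'\in\mathbb S}\{\pi(s,s')+\delta W(s')\}$. If $a'$ and $b'$ are maximizers at $a$ and $b$, then*
$$G[U](a,b)\ge u+v\qquad\text{and}\qquad\delta\,G[W](a',b')\le\tau\,G[U](a,b).$$

*Proof.* Write $f_s(\cdot)=\pi(s,\cdot)+\delta W(\cdot)$, and let $E=G[f_\ell](a',b')$. Since $\pi(\ell,\cdot)$ is supermodular,
$$E\ge\delta\,G[W](a',b')\ge0.$$
By the definitions of $v$ and $q$ and the optimality of $a'$ and $b'$,
$$f_\ell(w')-f_\ell(a')=f_a(w')-f_a(a')-v\le-v,$$
$$f_\ell(\ell')-f_\ell(b')=f_b(\ell')-f_b(b')+q\le q.$$
Adding gives $E\le q-v$. By symmetry, $E\le p-u$. Hence $p\ge u$, $q\ge v$, and
$$E^2\le(p-u)(q-v)\le\big(\sqrt{pq}-\sqrt{uv}\big)^2,$$
where the last step uses $pv+qu\ge2\sqrt{pquv}$. It follows that
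$$E\le(\kappa-1)\sqrt{uv}\le\tfrac12(\kappa-1)(u+v).\tag{4}$$

Next, supermodularity of $\pi(\cdot,w')$ gives $U(a\vee b)\ge f_{a\vee b}(w')\ge f_a(w')+f_b(w')-f_\ell(w')$. Also, $U(\ell)\ge f_\ell(\ell')$. Therefore
$$G[U](a,b)\ge\big[f_a(w')-f_a(a')\big]+\big[f_b(w')-f_b(b')\big]-f_\ell(w')+f_\ell(\ell')=u+v+E.$$
This proves the first claim. Combining it with (4) yields $(\kappa-1)\,G[U](a,b)\ge(\kappa+1)E$, which proves the second. ∎

*Proof of Theorem 2.* Apply Lemma 4.1 with $W=U=V$. This gives $\delta G_{t+1}\le\tau G_t$. By Assumption 4, it also gives
$$G_t\ge m\big(\|\xi_t^-\|_1\|\xi_{t+1}^+\|_1+\|\xi_t^+\|_1\|\xi_{t+1}^-\|_1\big).$$
If $\delta>\tau$, then (1) holds, and Lemma 3.4 completes part 1.

For part 2, take $n=2$, $\kappa=(1+\tau)/(1-\tau)$, and
$$\pi(s,s')=s'\cdot Bs,\qquad B=\begin{pmatrix}1&\kappa\\ \kappa&1\end{pmatrix}.$$
The product $pq$ vanishes unless both $a,b$ and $a',b'$ are unordered, and in that case $pq/(uv)=\kappa^{\pm2}$. So the coefficient of $\pi$ is $\tau$.

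The value function is even and convex, being a maximum of affine functions. The Bellman maximum is therefore attained at a corner. The corners $\pm(1,1)$ can earn the largest possible payoff forever, so their value is $2(\kappa+1)/(1-\delta)$. From $(1,-1)$, moving to $(-1,1)$ pays $2(\kappa-1)$, moving to $\pm(1,1)$ pays zero, and staying pays $-2(\kappa-1)$. Hence
$$V(1,-1)=\frac2{1-\delta}\max\{\kappa-1,\ \delta(\kappa+1)\}.$$
Alternating between $(1,-1)$ and $(-1,1)$ is thus optimal exactly when $\delta\le\tau$.

If $\delta<\tau$, then $(-1,1)$ is strictly the best corner at all states near $(1,-1)$. By convexity it is the only optimal choice there, and the symmetric statement holds near $(-1,1)$.

If we interchange the rows of $B$, the same calculation shows that $(1,-1)$ and $(-1,1)$ are steady states exactly when $\delta\le\tau$. For $n>2$, replace the second coordinate of $s$ and of $s'$ by the average of coordinates $2,\dots,n$. This changes neither the calculation nor the cross ratios. ∎

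### 4.2 The locator function has finitely many roots

In one dimension, basins of attraction are intervals separated by Skiba points. Theorem 1 yields the same picture in any dimension.

**Proposition 4.1.** *Let the hypotheses of Theorem 1 hold.*

1. *If two optimal paths satisfy $x_0\gg y_0$, then $x_t\gg y_t$ for all $t$.*
2. *Suppose $\mathcal L(\cdot,\delta)$ has finitely many roots, and let $e_1\ll\dots\ll e_J$ be the steady states. There are $J-1$ closed sets of measure zero, none of which contains two points $a\ll b$, with the following property. Outside their union, all optimal paths from a given state have the same limit, and this limit is locally constant in the initial state.*

*Proof.* See Appendix A.3. ∎

### 4.3 Using the locator function to identify genuine steady states

HPR point out that a root of $\mathcal L$ need not be a steady state. Theorem 1 gives a test in one direction: of two unordered roots, at most one is genuine. The following equal-area rule gives a test in the other direction, at any discount factor.

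**Proposition 4.2.** *Let $\mathbb S$ be a box, $\Upsilon\equiv\mathbb S$, and $\pi$ be $C^1$. Suppose that $\int\mathcal L(s,\delta)\cdot ds\le0$ along every non-decreasing and every non-increasing polygonal line in $\mathbb S$ that starts at $e$. Then $e$ is a steady state.*

*Proof.* See Appendix A.3. ∎

For $n=1$, this says that every global maximizer of an antiderivative of $\mathcal L$ is a steady state. The gain function of Kamihigashi and Roy (2007) plays a similar role in one-sector growth.

### 4.4 The payoff is subject to shocks

Let the payoff be $\pi(s_t,s_{t+1},z_t)$, where $(z_t)$ is an exogenous finite Markov chain and $z_t$ is observed before $s_{t+1}$ is chosen. Paths need no longer converge, but they still become ordered.

**Proposition 4.3.** *Suppose Assumptions 1 and 4 hold for each $z$, with coefficients at most $\tau<\delta$. Let $\theta\in(\tau/\delta,1)$. Any two optimal plans exposed to the same shocks satisfy (1) almost surely, with a random constant $A$.*

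*Proof.* See Appendix A.3. ∎

## 5 Application: Learning by Doing with Spillovers

HPR study learning by doing in a single sector. We consider many sectors that learn from one another.

**Setup.** A small open economy faces fixed prices, normalized to one. Let $s_i$ and $s_i'$ in $[0,1]$ be last period's and this period's employment in sector $i$, with $\Upsilon\equiv[0,1]^n$. The planner's payoff is
$$\pi(s,s')=\sum_i\Big[F_i(s_i')\sum_j\omega_{ij}H_j(s_j)-C_i(s_i')\Big].$$
Here $H_j$ is a learning curve, $F_i$ is a production function, $C_i$ is the opportunity cost of sector-specific labor, and $\omega_{ij}\ge0$ is the spillover from $j$ to $i$. All functions are $C^2$ on $[0,1]$, with $F_i'>0$ and $H_j'>0$. Their shapes are otherwise unrestricted.

**Verification of the assumptions.** The only non-zero cross-partials are $\omega_{ij}F_i'(s_i')H_j'(s_j)\ge0$, so Assumption 1 holds. If all $\omega_{ij}$ are positive, Assumption 4 holds too. Each mixed difference is the bilinear form $\omega$ evaluated at non-negative increments of $F$ and $H$. Comparing $pq$ and $uv$ term by term gives
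$$\kappa^2=\max_{i,j,k,l}\frac{\omega_{ij}\,\omega_{kl}}{\omega_{il}\,\omega_{kj}},$$
where equality is attained by increments in single sectors. The threshold therefore depends on the spillover matrix alone.

**Optimal path dynamics.** Let $\omega_{ii}=1$ and $\omega_{ij}=\varepsilon\in(0,1]$ for $i\ne j$. Then $\kappa=1/\varepsilon$, and Theorem 2 applies whenever
$$\varepsilon>\frac{1-\delta}{1+\delta}.$$
For $\delta=0.95$, the bound is $1/39$. Above it, all optimal paths converge, and any two long-run industrial structures are nested. Poverty traps remain possible. But two economies with the same technology cannot end up with each one ahead in a different sector.

The bound cannot be improved within this model. Take two sectors with $F_i(s)=H_i(s)=s$ and $C_i(s)=\frac12(1+\varepsilon)(1+\delta)s$. Up to a positive factor and terms that do not affect choices, the substitution $s\mapsto2s-\mathbf 1$ turns the objective into the second example in the proof of Theorem 2. So for $\varepsilon<1$, the specialized structures $(1,0)$ and $(0,1)$ are steady states exactly when $\varepsilon\le(1-\delta)/(1+\delta)$.

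Now let spillovers be sparse. Suppose $\omega_{ii}>0$ for all $i$, and that the undirected graph of positive spillovers is connected. Then Assumption 2 holds, and
$$\mathcal L_i(s,\delta)=F_i'(s_i)\sum_j\omega_{ij}H_j(s_j)+\delta H_i'(s_i)\sum_k\omega_{ki}F_k(s_k)-C_i'(s_i).$$
If $\mathcal L(0,1)\gg0\gg\mathcal L(\mathbf 1,1)$, Corollary 3.1 gives convergence and nestedness for a sufficiently patient planner.

## 6 Remarks

**The existing literature.** Classical turnpike theorems use concavity to obtain a unique, globally attracting steady state for $\delta$ near one (Scheinkman, 1976; McKenzie, 1986). Dissipativity methods allow non-convexities and several steady states, but they start from a given equilibrium and a storage function for it (Grüne and Krügel, 2021). Boldrin and Montrucchio (1995) obtain convergence in concave problems from an acyclicity condition. The lattice approach gives monotone policies in any dimension (Hopenhayn and Prescott, 1992; Amir, 1996). Monotonicity alone does not give convergence: even for smooth strongly monotone maps, the general result is typical convergence to cycles (Poláčik and Tereščák, 1992). Tsur and Zemel (2014, 2017) use a continuous-time counterpart of the locator function, also with several states, to locate candidate steady states and study their stability.

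To our knowledge, Theorems 1 and 2 are the first to derive convergence of all optimal paths from supermodularity and patience in multidimensional, non-concave problems. Theorem 2 is in the spirit of the exact discount restrictions for period-three cycles in concave one-sector models (Mitra, 1996; Nishimura and Yano, 1996).

**Relationship with crossing arguments.** Comparing two optimal paths with their maximum and minimum goes back to Aubry and Le Daeron (1983). The closest precedent for the proof of Theorem 1 is Mramor and Rink (2011). They study undiscounted scalar chains with finite-range interactions under a strong twist condition. Using the analogue of our $g_t$, which they call the crossing energy, they show that minimizers that keep crossing must separate exponentially. Our argument handles discounting, vector states and arbitrary connected networks, for which $g_t$ alone is insufficient.

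For a bilinear payoff, $\tau$ is the contraction coefficient of the matrix of cross-partials, as defined by Birkhoff (1957) and Hopf (1963). Lemma 4.1 is a counterpart of their inequality for the Bellman operator, and the algebra leading to (4) is of the same kind.

**On the role of the assumptions.** Supermodularity is the substantive restriction. It excludes, for example, sectors that compete for a fixed common input. Interiority matters in sparse networks, because a sector stuck at a corner does not pass a lead on to its neighbors. Theorem 2 needs no such transmission, which is why it allows corners.

## 7 Conclusion

For a sufficiently patient planner, complementarity can take the place of concavity in the turnpike theorem. Every optimal path converges, and long-run outcomes lie on one ladder. The roots of the locator function therefore contain all interior long-run outcomes in any dimension. In fully connected, unconstrained economies, the required patience is given exactly by a cross ratio of the payoff.

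Two questions remain open here: the exact threshold for a given sparse network, and whether chaotic optimal paths appear as soon as $\delta$ falls below $\tau$.

## A Appendix: Proofs

### A.1 Appendix for Section 3.1

*Proof of Lemma 3.1.* The paths $x\vee y$ and $x\wedge y$ are feasible. Hence
$$V(x_t\vee y_t)\ge\pi(x_t\vee y_t,\,x_{t+1}\vee y_{t+1})+\delta V(x_{t+1}\vee y_{t+1}),$$
and likewise with $\wedge$. Add the two inequalities and subtract the Bellman equalities at $x_t$ and $y_t$. This gives $G_t\ge g_t+\delta G_{t+1}$. Since $V$ is bounded, iteration gives $G_0\ge\sum_t\delta^tg_t\ge0$ for any two initial states. ∎

*Proof of Lemma 3.2.* Write $(a,a')=(x_t,x_{t+1})$ and $(b,b')=(y_t,y_{t+1})$. Let $\eta=(b'-a')^+$, so that $a'\vee b'=a'+\eta$, $a'\wedge b'=b'-\eta$ and $\|\eta\|_1\le nh_t$.

Suppose first that $h_t\le r$. Then $a'+\eta\in\Upsilon(a)$ and $b'-\eta\in\Upsilon(b)$. Optimality of $a'$ and $b'$ gives
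$$\begin{aligned}\delta G_{t+1}&\le\pi(a,a')-\pi(a,a'+\eta)+\pi(b,b')-\pi(b,b'-\eta)\\&=\int_0^1\eta\cdot\big[\pi_2(b,\,a'\wedge b'+\mu\eta)-\pi_2(a,\,a'+\mu\eta)\big]\,d\mu .\end{aligned}$$
The two arguments of $\pi_2$ differ by at most $h_t$ in each of the $2n$ coordinates. So $\delta G_{t+1}\le2n^2Kh_t^2$. This suffices, because $\delta\ge1/2$ and $r\le d$.

Suppose now that $h_t>r$. Let $P=\pi_1(\underline s,\underline s)$, so that $\|\pi_1-P\|\le2nKd$ on $\mathbb S^2$. If $s,\hat s\in\mathbb S$ are within $r$ of each other and $s'\in\Gamma(s)$, then $s'\in\Upsilon(\hat s)$. Hence
$$V(\hat s)-V(s)\ge\pi(\hat s,s')-\pi(s,s')\ge P\cdot(\hat s-s)-2nKd\,\|\hat s-s\|_1 .$$
The roles of $s$ and $\hat s$ can be exchanged, and $\mathbb S$ is convex. So $V(s)-P\cdot s$ is $2nKd$-Lipschitz in the sum norm on $\mathbb S$. Linear terms do not affect the gap, and therefore
$$G_{t+1}\le4nKd\,\|\eta\|_1\le4n^2Kd\,h_t\le4n^2K(d/r)\,h_t^2.\qquad∎$$

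*Proof of Lemma 3.3.* For $z,\hat z\in\mathbb S^2$ and $\zeta=z-\hat z$,
$$G[\pi](z,\hat z)=\int_0^1\!\!\int_0^1\zeta^+\cdot\nabla^2\pi\big(z\wedge\hat z+\mu\zeta^++\nu\zeta^-\big)\,\zeta^-\,d\mu\,d\nu .$$
Since $\zeta^+$ and $\zeta^-$ have disjoint supports, only cross-partials appear, and they are non-negative. Thus
$$G[\pi](z,\hat z)\ge m\,\zeta_j^+\zeta_l^-\quad\text{whenever arguments }j\text{ and }l\text{ are linked}.\tag{5}$$

Write $\beta=(i,k)$, and let $\iota$ be the $i$-th unit vector. By Assumption 3, replacing $x_k$ by $x_k+\eta\iota$ leaves the path feasible for every scalar $\eta$ with $|\eta|\le r$. So
$$\varphi(\eta)=\pi(x_{k-1},x_k+\eta\iota)+\delta\pi(x_k+\eta\iota,x_{k+1})$$
is maximized on $[-r,r]$ at zero. Since $\varphi'(0)=0$ and $\varphi''\ge-2K$, we have $\varphi(0)-\varphi(\eta)\le K\eta^2$.

Take $\eta=-2ch$, which is allowed because $h\le d$. Call the modified path $\tilde x$, and define $\tilde g_t$ from $\tilde x$ and $y$. From the states $x_{k-1}\vee y_{k-1}$ and $x_{k-1}\wedge y_{k-1}$, follow $\tilde x\vee y$ and $\tilde x\wedge y$ for two periods. As in Lemma 3.1, this gives
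$$G_{k-1}\ge\tilde g_{k-1}+\delta\tilde g_k-\big[\varphi(0)-\varphi(\eta)\big]+\delta^2G_{k+1}.$$
The difference $\tilde x-y$ is at least $h$ at $\alpha$ and at most $-ch$ at $\beta$. These two sites are linked in transition $k-1$ or in transition $k$. By (5), one of $\tilde g_{k-1}$ and $\tilde g_k$ is at least $mch^2$, and both are non-negative. Since $c\le m/(16K)$,
$$\rho_k\ge\tfrac12mch^2-4Kc^2h^2\ge\tfrac14mch^2.\qquad∎$$

### A.2 Appendix for Section 3.2

*Proof of Corollary 3.1.* Let $x$ be an optimal path, fix $i$, and let $\Lambda$ be coordinate $i$ of $\pi_2(x_0,x_1)+\delta\pi_1(x_1,x_2)$. By supermodularity, $\Lambda$ is non-decreasing in every coordinate of $(x_0,x_1,x_2)$ other than $x_{i,1}$. It is $2K$-Lipschitz in $x_{i,1}$. Hence
$$\lambda-2K(x_{i,1}-\underline s_i)\le\Lambda\le-\lambda+2K(\bar s_i-x_{i,1}).$$
So neither endpoint is optimal, and $\Lambda=0$. The same inequalities then place $x_{i,1}$ at least $\lambda/(2K)$ from both endpoints. Under the last hypothesis of the corollary, one value of $\lambda$, and hence one value of $\bar\delta$, serves for all $\delta$ near one. ∎

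*Proof of Proposition 3.1.* Assign a sign $\pm1$ to each component of the network. The resulting path earns the largest possible payoff, zero, in every period, so it is optimal.

Suppose that, for every $i$, all the sites $(i,t)$ lie in one component. Assign $+1$ to one component and $-1$ to the others, and then reverse the signs. This gives two unordered steady states.

Otherwise, fix an $i$ whose sites lie in several components. The network is invariant under shifts of time. So the relation "$(i,t)$ and $(i,t')$ are connected" is either congruence modulo some integer greater than one, or equality. In the first case, assign $+1$ only to the component of $(i,0)$. In the second, assign $+1$ only to the components of the sites $(i,t)$ with $t$ even. In both cases coordinate $i$ does not converge. ∎

*Proof of Lemma 3.4.* Let $(z_t)$ be one coordinate of an optimal path. Tails of optimal paths are optimal. So (1), applied to the path and one of its tails, gives
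$$(z_k-z_t)(z_{t+1}-z_{k+1})\le A\theta^t\quad\text{for all }k>t.\tag{6}$$
Suppose that $a=\liminf z_t<b=\limsup z_t$. Put $\epsilon=(b-a)/3$ and $I=[a+\epsilon,b-\epsilon]$. From some date on, $z_t\in(a-\epsilon,b+\epsilon)$.

Consider any later upward step $z_t<z_{t+1}$ such that $[z_t,z_{t+1}]$ meets $I$. Its midpoint $\mu$ lies in $(a,b)$, so there is $k>t$ with $z_k\ge\mu\ge z_{k+1}$. Both factors in (6) are then at least $(z_{t+1}-z_t)/2$. Therefore $z_{t+1}-z_t\le2\sqrt{A\theta^t}$.

The total length of such steps after date $N$ thus tends to zero as $N\to\infty$. But after every date the sequence travels from below $I$ to above $I$, so these steps cover $I$. This is a contradiction.

Hence the path converges. Its limit is a steady state because $\Gamma$ has a closed graph. For two steady states $e$ and $e'$, applying (1) to the constant paths gives $(e_j-e_j')(e_i-e_i')\ge0$ for all $i,j$. So they are ordered. ∎

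*Proof of Lemma 3.5.* Let $R_t$ be the set of date-$t$ states of all optimal paths. These sets decrease with $t$. Define
$$\sigma_i(z)=\max\Big\{\underline s_i,\ \sup\{b_i-\epsilon_k:\ k\ge0,\ b\in R_k,\ \mathbf 1\cdot b\le z\}\Big\},$$
with $\sup\emptyset=-\infty$. The map $\sigma$ is non-decreasing and takes values in $\mathbb S$.

Fix $a\in R_t$. Taking $b=a$ gives $\sigma_i(\mathbf 1\cdot a)\ge a_i-\epsilon_t$. Conversely, let $b\in R_k$ with $\mathbf 1\cdot b\le\mathbf 1\cdot a$. Then $\|(b-a)^+\|_1\le\|(b-a)^-\|_1$, and both points lie in $R_{\min\{t,k\}}$. So $b_i-a_i\le\epsilon_{\min\{t,k\}}\le\epsilon_t+\epsilon_k$. This gives $\sigma_i(\mathbf 1\cdot a)\le a_i+\epsilon_t$. ∎

### A.3 Appendix for Section 4

*Proof of Proposition 4.1.* If $x_0\gg y_0$, then $G_0=0$. By Lemma 3.1, all $G_t$ and all $\rho_k$ vanish. By Lemma 3.3, a site with date at least one has $\xi>0$ whenever one of its neighbors does. Every such site is joined to a site with date zero by a chain whose other sites have dates at least one. This proves part 1.

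For $j=2,\dots,J$, let $U_j$ be the set of states from which some optimal path converges to one of $e_j,\dots,e_J$. Let $L_j$ be the set of states from which some optimal path converges to one of $e_1,\dots,e_{j-1}$. By Theorem 1, $U_j\cup L_j=\mathbb S$.

By part 1, there are no $a\in U_j$ and $b\in L_j$ with $a\ll b$. The same holds for the closures, since $\ll$ is an open relation. So $\Sigma_j=\overline{U_j}\cap\overline{L_j}$ contains no two points $a\ll b$. It meets each line parallel to $\mathbf 1$ at most once, and hence has measure zero.

A state outside $\bigcup_j\Sigma_j$ has a neighborhood that, for each $j$, misses $U_j$ or misses $L_j$. All optimal paths starting in this neighborhood have the same limit. ∎

*Proof of Proposition 4.2.* Write $\Pi(x)$ for the discounted payoff of a path $x$, and identify $e$ with the constant path. For any $x$ starting at $e$, supermodularity gives
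$$\Pi(x)+\Pi(e)\le\Pi(x\vee e)+\Pi(x\wedge e).$$
It therefore suffices to show that the constant path is optimal in the problems restricted to $[e,\bar s]$ and to $[\underline s,e]$.

Consider the first problem. By Lemma 3.1, its Bellman maximand is supermodular in $(s,s')$. The greatest maximizer of a continuous supermodular function over a box exists and is non-decreasing in the parameter (Topkis, 1998, Section 2.8). Since $e$ is the least state, there is a non-decreasing optimal path $x$ from $e$.

Let $P_t$ and $Q_t$ be the integrals of $\pi_1(s,s)\cdot ds$ and $\pi_2(s,s)\cdot ds$ along the polygonal line through $x_0,\dots,x_t$. They are bounded in $t$, and $\pi(x_t,x_t)=\pi(e,e)+P_t+Q_t$. On the segment from $x_t$ to $x_{t+1}$, we have $\pi_2(x_t,s)\le\pi_2(s,s)$ and $ds\ge0$. Hence
$$\pi(x_t,x_{t+1})\le\pi(x_t,x_t)+Q_{t+1}-Q_t=\pi(e,e)+P_t+Q_{t+1}.$$
Summing and using $P_0=0$,
$$\Pi(x)-\Pi(e)\le\sum_{t\ge1}\delta^{t-1}(Q_t+\delta P_t)\le0,$$
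because $Q_t+\delta P_t$ is an integral of $\mathcal L$ along a non-decreasing polygonal line from $e$.

In the second problem there is a non-increasing optimal path. Both inequalities on each segment are reversed, so the same bound holds. ∎

*Proof of Proposition 4.3.* By the first inequality in Lemma 4.1, the Bellman operator preserves supermodularity in $s$. So each $V(\cdot,z)$ is supermodular. Let $G_t=G[V(\cdot,z_t)](x_t,y_t)$, and apply Lemma 4.1 with $W=\mathbb E[V(\cdot,z_{t+1})\mid z_t]$. This gives $\delta\,\mathbb E_t[G_{t+1}]\le\tau G_t$.

Consequently $\sum_t\theta^{-t}G_t$ has finite expectation, and so it is finite almost surely. As in the proof of Theorem 2, $\xi_{j,t}\xi_{i,t+1}\ge-G_t/m$, where $m$ is the smallest of the finitely many constants in Assumption 4. This gives (1). ∎
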